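\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Example}{Example}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\Fq}{{\mathbb{F}}_q}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\N}{{\mathbb{N}}_0}
\newcommand{\PP}{{\mathcal{P}}}
\newcommand{\Rel}{{\mathcal{R}}}
\newcommand{\one}{{\mathbf{1}}}
\DeclareMathOperator{\dist}{dist}
\begin{document}
\begin{center}
{\Large Power savings in the Weierstrass semigroup bound\\ on the number of rational places}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{12cm}
{\small{\textbf{Abstract:}} Consider a function field over $\Fq$ with a rational place whose Weierstrass semigroup is $\Lambda$. Geil and Matsumoto bounded the number of other rational places by a quantity $D$ that depends only on $\Lambda$ and $q$. For a fixed number of generators of comparable size we show that this bound usually has the wrong order of magnitude, however large the genus is. Over prime fields we save a power of $q$ unless $\log_qD$ is close to an integer, and this exception is necessary. Over arbitrary finite fields we sharpen the formula for $D$ itself. It follows that $D$ can have the right order only if the short relations between the generators lie close to a rational subspace of bounded height. The distance obtained is of optimal order. We also give improvements for small $q$, among them the exact maximum for an infinite family of semigroups over every $\Fq$.\\

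\noindent{\textbf{MSC-class:}} 11G20; 14G15 (primary); 14H55; 20M14}
\end{minipage}
\end{center}

\section{Introduction}

All function fields in this paper are in one variable and have $\Fq$ as full constant field. Function fields with many rational places give long algebraic geometry codes, and the parameters of such codes are largely governed by a Weierstrass semigroup. It is therefore natural to ask how many rational places a given semigroup permits. Let
$$\Lambda=\langle\lambda_1,\ldots,\lambda_m\rangle,\qquad 0<\lambda_1<\cdots<\lambda_m,$$
be a numerical semigroup. We write $N_q(\Lambda)$ for the largest number of rational places of a function field in which $\Lambda$ is the Weierstrass semigroup of a rational place, and $N_q(\Lambda)=0$ if there is no such field. Lewittes~\cite{Lew} proved $N_q(\Lambda)\leq q\lambda_1+1$. Geil and Matsumoto~\cite{GM} sharpened this to
\begin{equation}\label{eqGM}
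N_q(\Lambda)\leq D+1,\qquad\mbox{where } D=\#\Delta,\quad \Delta=\Lambda\setminus\bigcup_{i=1}^m(q\lambda_i+\Lambda).
\end{equation}
Beelen and Ruano~\cite{BR} extended the method to the case where the semigroup of several places is known. Bras-Amor\'os and Vico-Oton~\cite{BV} computed $D$ for $m=2$, and Marques, Mendoza, Quoos and Tizziotti~\cite{MMQT} computed it for all $\Lambda$ in terms of Ap\'ery sets. The bounds of Hasse--Weil and St\"ohr--Voloch~\cite{SV} can be smaller than~(\ref{eqGM}), but they grow with the genus. For large genus~(\ref{eqGM}) has, to our knowledge, remained the best bound in terms of $\Lambda$ and $q$.

We show that for every prime $q$ and every $\Lambda$
$$N_q(\Lambda)\leq(2\lambda_m/\lambda_1)^{C}\,q^{-\eta\theta}D+1.$$
Here $\theta$ is the distance from $\log_qD$ to the nearest integer, and $C,\eta>0$ depend only on $m$. No saving is possible for $\theta=0$, a power of $\lambda_m/\lambda_1$ must appear, and the statement is false for prime powers in general.

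For arbitrary $q$ we show that, under a spacing condition on $\Lambda$, one more translate $\tau+\Lambda$ can be removed in~(\ref{eqGM}), with $\tau$ much smaller than $q\lambda_1$. This describes the obstruction to a saving. For most semigroups with generators of size $L$ it gives $N_q(\Lambda)=O(q+(qL^2)^{m/(2m-1)})$, whereas $D$ has order $\min\{qL,q^m\}$.

The tools are the Wronskians of St\"ohr and Voloch and the auxiliary polynomials of Stepanov and Bombieri~\cite{Bom}. Applied to the curve itself they lose a term proportional to the genus. We apply them in the surrounding affine space and use only the short relations between the $\lambda_i$, so that the genus never enters.

Section~\ref{secbounds} contains the two bounds and their corollaries. In Section~\ref{secex} we test them on explicit function fields. Section~\ref{secsmall} treats small $q$, and Section~\ref{seccon} lists what remains open.

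\section{The bounds}\label{secbounds}

We assume $m\geq2$. The generating set need not be minimal. Put $K=\lambda_m/\lambda_1$ and $h(s)=\#\{\lambda\in\Lambda\mid\lambda\leq s\}$. We write $A\ll B$ if $A\leq(2K)^CB$ for some $C$ depending only on $m$, and $A\asymp B$ if $A\ll B\ll A$.

\begin{Definition}
For $u\in\R^m$ define the weight $w(u)=\sum\lambda_iu_i$, the length $|u|=\sum|u_i|$ and the norm $\|u\|=\sum\lambda_i|u_i|$. The distance in this norm is denoted by $\dist$. A relation is an element of the lattice $\Rel=\{r\in\Z^m\mid w(r)=0\}$. For $1\leq i<m$ let $\delta_i$ be the least number such that there are $i$ linearly independent relations of length at most $\delta_i$.
\end{Definition}

Any basis of $\Rel$ extends to a basis of $\Z^m$. We use the following consequence of Minkowski's second theorem (see~\cite[Ch.~V and VIII]{Cas}). A lattice of rank $n\leq m$ in a normed space, with successive minima $\mu_1,\ldots,\mu_n$, has a \emph{reduced basis}. Its $i$th vector has norm at most $m\mu_i$, and the $i$th coordinate of any vector of norm $y$ is $O_m(y/\mu_i)$. In particular the number of lattice points of norm less than $y$ is $\prod\max\{1,y/\mu_i\}$, up to factors depending on $m$.

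In the proofs we may assume $N_q(\Lambda)>0$. We fix a function field with $N=N_q(\Lambda)$ rational places, one of which, $\PP$, has semigroup $\Lambda$. Let $R=\bigcup_s{\mathcal L}(s\PP)$. Choose $x_i\in R$ with pole order $\lambda_i$ and with leading coefficient $1$ in a fixed local parameter at $\PP$. Write $x=(x_1,\ldots,x_m)$ and $\one=(1,\ldots,1)$. For $0\neq G\in\Fq[X_1,\ldots,X_m]$ let $w(G)$ be the largest weight of an exponent in $G$, and let $G^*$ be the sum of the terms of that weight. Then
\begin{equation}\label{eqlead}
-v_{\PP}(G(x))\leq w(G),\quad\mbox{with equality if and only if } G^*(\one)\neq0.
\end{equation}
The monomials in $x$ of weight at most $s$ span ${\mathcal L}(s\PP)$, which has dimension $h(s)$. Hence $R=\Fq[x]$, and $x$ identifies the rational places other than $\PP$ with a set $Z\subseteq\Fq^m$ of $N-1$ points. Moreover, a relation $r$ with positive and negative parts $r^+,r^-\in\N^m$ gives a polynomial
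\begin{equation}\label{eqlift}
F_r=X^{r^+}-X^{r^-}+(\mbox{terms of lower weight})\quad\mbox{with } F_r(x)=0.
\end{equation}

Our first main result concerns prime fields.

\begin{Theorem}\label{thprime}
Let $q$ be a prime, let $\theta$ be the distance from $\log_qD$ to the nearest integer, and let $\eta=(2m^3+2m)^{1-m}$. Then
$$N_q(\Lambda)\leq(2K)^Cq^{-\eta\theta}D+1,$$
where $C$ depends only on $m$.
\end{Theorem}

\begin{proof}
We use Lemma~\ref{lemsize} and Proposition~\ref{prowr} below. Put $\beta=1/(2m^3+2m)$, $\delta_i'=\min\{\delta_i,q\}$ and $A=\max_i\min\{\delta_i',q/\delta_i'\}$. Each $\delta_i'$ is within a factor $A$ of $1$ or of $q$, and $D\asymp q\prod\delta_i'$. Hence $q^\theta\ll A^m$, and it suffices to prove $N-1\ll A^{-m\eta}D$. By~(\ref{eqGM}) we may assume $A>1$.

Let the maximum be attained at $i$, and put $A_l=A^{\beta^{l-i}}$ for $l\geq i$. Let $c$ be the largest index with $i\leq c<m$ and $q/\delta_c\geq A_c$. Then $\delta_c\geq\delta_i\geq A\geq A_c$, and $q/\delta_l'\leq A_c^\beta$ for all $l>c$. Therefore $q^{m-c}\delta_1\cdots\delta_c\ll A_c^{m\beta}D$. Since $1/(m^2+1)=2m\beta$, Proposition~\ref{prowr} gives
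$$N-1\ll A_c^{-m\beta}D\leq A^{-m\beta^{m-1}}D=A^{-m\eta}D.\qedhere$$
\end{proof}

The first lemma is the argument of~\cite{GM} with one more function added.

\begin{Lemma}\label{lemfoot}
A nonzero $f\in R$ with pole order $\tau$ has at most $\#(\Delta\setminus(\tau+\Lambda))$ zeros in $Z$. This number is at most $\tau$.
\end{Lemma}

\begin{proof}
The ideal of $R$ generated by $f$ and the $x_i^q-x_i$ contains functions of every pole order in $\tau+\Lambda$ and in $q\lambda_i+\Lambda$. So its codimension is at most $\#(\Delta\setminus(\tau+\Lambda))$. The quotient ring maps onto the ring of functions on the zeros of $f$ in $Z$. Finally, for $\tau>0$ the set $\Lambda\setminus(\tau+\Lambda)$ has one element in each class modulo $\tau$.
\end{proof}

\begin{Lemma}\label{lemsize}
We have $D\asymp q\prod_{i<m}\min\{\delta_i,q\}$. For $\tau\in\Lambda$ we have
$$\#(\Delta\setminus(\tau+\Lambda))\ll\frac{\tau}{q\lambda_1}D.$$
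\end{Lemma}

\begin{proof}
Let $n(y)$ be the number of values of $w$ on $\{0,\ldots,y-1\}^m$, and let $e(y)$ be the number of relations with entries in $(-y,y)$. Each value is taken at most $e(y)$ times. Adding these relations to one preimage of each value gives distinct points of $(-y,2y)^m$. Thus $y^m\leq n(y)e(y)\leq(3y)^m$, and so $n(y)\asymp y\prod\min\{\delta_i,y\}$. The set $\Delta$ contains all elements of $\Lambda$ below $q\lambda_1$ and is contained in $w(\{0,\ldots,q-1\}^m)$. Hence $n(\lceil q/(mK)\rceil)\leq D\leq n(q)$, which proves the first claim.

Put $S=mq\lambda_m$, so that $\Delta\subseteq[0,S]$. We may assume $0<\tau\leq S$. For every $y\geq S$ we have $\#(\Delta\setminus(\tau+\Lambda))\leq h(y)-h(y-\tau)$. Summing over $y=S+i\tau$, $0\leq i\leq S/\tau$, bounds the left side by $\tau h(2S)/S$. Dividing exponents by a positive integer $n$ with remainder shows that
\begin{equation}\label{eqdoub}
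h(ns)\leq n^mh(s).
\end{equation}
Therefore $h(2S)\ll h(q\lambda_1/2)\leq D$.
\end{proof}

\begin{Proposition}\label{prowr}
If $q$ is a prime and $1\leq c<m$, then
$$N_q(\Lambda)-1\ll q^{m-c}\delta_1\cdots\delta_c\cdot\min\{\delta_c,q/\delta_c\}^{-1/(m^2+1)}.$$
\end{Proposition}

\begin{proof}
Put $d=m-c$ and $E=q^d\delta_1\cdots\delta_c$. Then $D\ll E$ by Lemma~\ref{lemsize}. Let $H\geq0$ be the largest integer with $2m(m!)^mH^{m^2+1}\leq\min\{\delta_c,q/\delta_c\}$. If $H<2$ the claim follows from~(\ref{eqGM}). So let $H\geq2$. We must show $N-1\ll E/H$, and we have
\begin{equation}\label{eqH}
m\,c!\,H^c\delta_c<q,\qquad m\,d!\,(c!\,H^c)^d<\delta_c,\qquad H^5\delta_c\leq q.
\end{equation}
Let $r_1,\ldots,r_c$ be the first $c$ vectors of a basis of $\Rel$ that is reduced with respect to length. Put $F_i=F_{r_i}$. Then $|r_i|\leq m\delta_i$ and $\deg F_i\leq w(F_i)/\lambda_1\ll\delta_i$.

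\emph{Step 1: choice of monomials.} The $r_i$ are independent modulo $q$. Choose a set $I$ of $c$ coordinates on which they remain so. For $n\notin I$ let $\xi_n(v)$ be the determinant with rows $r_1,\ldots,r_c,v$, restricted to the columns $I_n=I\cup\{n\}$. The coefficient of $v_n$ in this linear form is nonzero modulo $q$. Let $S_n$ be the set of $v\in\Z^m$ with support in $I_n$, entries in $(-H,H)$ and $\xi_n(v)\equiv0\pmod q$. We claim that some $S_n$ spans a real space of dimension less than $c$.

Suppose not. Replace $r_1,\ldots,r_c$ in the definition of $\xi_n$ by $c$ independent vectors of $S_n$. This gives a nonzero form $\zeta_n$ with coefficients of absolute value at most $c!\,H^c<q$. So these vectors are independent modulo $q$, and $\zeta_n$ is a nonzero multiple of $\xi_n$ modulo $q$. Hence $q$ divides $\zeta_n(r_i)$, and~(\ref{eqH}) forces $\zeta_n(r_i)=0$. The $d$ forms $\zeta_n$ are independent, since $v_n$ occurs in $\zeta_n$ and in no other. Their common kernel is therefore the span of the $r_i$. By Cramer's rule it contains $c$ independent integer vectors of length at most $m\,d!\,(c!\,H^c)^d<\delta_c$. These are relations, a contradiction.

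Fix $n$ as in the claim and write $\xi=\xi_n$, $J=I_n$. Since $\#J=c+1$, the plane spanned by some two coordinates in $J$ meets the span of $S_n$ only in $0$. Let $V$ consist of the integer points of this plane with entries in $[0,H)$. It has $k=H^2$ elements, and $\xi$ takes distinct values modulo $q$ on them.

\emph{Step 2: a nonzero Wronskian.} Define a derivation of $\Fq[X]$ by
$$\partial G=\det\frac{\partial(F_1,\ldots,F_c,G)}{\partial(X_j)_{j\in J}}.$$
It annihilates the $F_i$, the variables outside $J$ and all $q$th powers. Consider the rows $\phi_j=(\partial^jX^v)_{v\in V}$ and $\psi=(X^{qv})_{v\in V}$, and put
$$W_0=\det(\phi_0,\ldots,\phi_{k-1}),\qquad W_1=\det(\psi,\phi_0,\ldots,\phi_{k-2}).$$
Let $b$ be $\sum r_i^+$ minus the indicator vector of $J$. Then $\partial$ raises weights by at most $w(b)$. The part that raises them by exactly $w(b)$ is the derivation $\partial_*$ defined in the same way from the $F_i^*$. This acts on $\Fq[X^{\pm1}]/(F_1^*,\ldots,F_c^*)$, where $X_j\,\partial F_i^*/\partial X_j=r_{ij}X^{r_i^+}$ and hence $\partial_*X^v=\xi(v)X^{v+b}$. Thus
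$$(\partial_*^jX^v)(\one)=\prod_{0\leq i<j}(\xi(v)+i\xi(b)),$$
a monic polynomial of degree $j$ in $\xi(v)$. It follows that $W_0^*(\one)$ is the Vandermonde determinant of the $\xi(v)$, which is nonzero. By~(\ref{eqlead}), $W_0(x)\neq0$. Also $w(W_0)\ll H^4\delta_c\lambda_1\leq q\lambda_1/H$. By Lemmas~\ref{lemfoot} and~\ref{lemsize}, the number of zeros of $W_0$ in $Z$ is $\ll E/H$.

\emph{Step 3: the remaining points.} Here we follow~\cite{SV}. Fix values in $\Fq$ for the $d-1$ variables outside $J$, and consider the scheme $F_1=\cdots=F_c=0$ in the resulting space of dimension $c+1$. Let $z\in Z$ lie in this space, with $W_0(z)\neq0$. Then $\phi_1(z)\neq0$, so the Jacobian matrix of the $F_i$ has rank $c$ at $z$. Thus $z$ is a smooth point and lies on a unique geometric component $\mathcal C$, which is a curve. The local ring at $z$ is a discrete valuation ring with residue field $\Fq$. The derivation $\partial$ acts on it and lowers orders by at most one.

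We show that $W_1$ does not vanish identically on $\mathcal C$. The rows $\phi_0,\ldots,\phi_{k-1}$ are independent over the function field of $\mathcal C$, and $\psi\neq0$ as $0\in V$. If $W_1$ vanished, then $\psi=\sum_{j\leq l}a_j\phi_j$ with $l\leq k-2$ and $a_l\neq0$. Applying $\partial$ would express $\phi_{l+1}$ in terms of $\phi_0,\ldots,\phi_l$, which is impossible.

Next replace the $X^v$ by a basis $f_0,\ldots,f_{k-1}$ of their $\Fq$-span in which $f_i$ has order at least $i$ at $z$. This multiplies $W_1$ by a nonzero constant. In the expansion along the first row, the term containing $f_i^q$ has order at least
$$qi+\sum_{l\neq i}l-\sum_{j\leq k-2}j=(q-1)i+k-1\geq k-1.$$
So $\mathcal C$ carries at most $\deg{\mathcal C}\cdot\deg W_1/(k-1)$ such points $z$. Here $\deg W_1\ll qH+H^4\delta_c\ll qH$. By B\'ezout's inequality~\cite[Ex.~12.3.1]{Ful} the degrees of the components add up to at most $\prod\deg F_i\ll\delta_1\cdots\delta_c$. Summing over the $q^{d-1}$ choices of values gives $\ll E/H$ points.
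\end{proof}

In Examples~\ref{exnec}--\ref{exgenus} the affine curves are nonsingular and have a single place at infinity. Their coordinate rings have bases of monomials with distinct pole orders. The Weierstrass semigroup at infinity is therefore generated by the pole orders of the coordinates.

\begin{Example}\label{exnec}
None of the three restrictions in Theorem~\ref{thprime} can be removed.

(a) The equations $x_{i+1}^q-x_{i+1}=x_i^{q+1}-x_i^2$, $1\leq i<m$, give $\lambda_i=q^{m-i}(q+1)^{i-1}$ and $q^m+1$ rational places. So~(\ref{eqGM}) is attained with $K\leq2^m$, $D=q^m$ and $\theta=0$.

(b) Let $q>2$ be a prime and $a=\lceil\sqrt q\,\rceil$. The curve $\prod_{0\leq i<a}(y-i)=x^q-x$ has semigroup $\langle a,q\rangle$ and $qa+1$ rational places. So~(\ref{eqGM}) is attained while $\theta\to1/2$, and a power of $K$ is needed.

(c) Let $q=\ell^e$ with $e\geq2$, and put $A=\ell^{e-1}$ and $B=(q-1)/(\ell-1)$. The norm-trace curve~\cite{Gei} has semigroup $\langle A,B\rangle$ and $qA+1$ rational places. So~(\ref{eqGM}) is attained with $K\leq2$ and $\theta=1/e$.
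\end{Example}

By (c), a saving for general $q$ requires some condition on $\Lambda$. Our second main result supplies one.

\begin{Theorem}\label{thall}
There is a constant $C$, depending only on $m$, such that the following holds for every prime power $q$. Let $M\neq0$ be a subspace of $\R^m$ that is spanned by relations of norm at most $\rho$ and contains all relations of norm at most $T$. Put $d=m-\dim M$. Suppose that for some $k\geq2$ there is a set $V\subseteq\N^m$ of at least $k^d$ vectors with
$$w(v)\leq\frac{kT}{Cq}\qquad\mbox{and}\qquad\dist(v-v',M)\geq\frac{Ck\rho}{q}$$
for all distinct $v,v'\in V$. Then there is a $\tau\in\Lambda$ with $\tau\leq T$ and
$$N_q(\Lambda)\leq\#\Big(\Lambda\setminus\Big((\tau+\Lambda)\cup\bigcup_{i=1}^m(q\lambda_i+\Lambda)\Big)\Big)+1.$$
In particular $N_q(\Lambda)\leq T+1$ and $N_q(\Lambda)-1\ll TD/(q\lambda_1)$.
\end{Theorem}

\begin{proof}
If $T\geq q\lambda_1$ take $\tau=q\lambda_1$. So let $T<q\lambda_1$. By Lemmas~\ref{lemfoot} and~\ref{lemsize} it suffices to find a nonzero function in $R$ that vanishes on $Z$ and has pole order at most $T$. Throughout, $C$ is large in terms of $m$.

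Put $Y=kT/(Cq)$ and $c=\dim M$. As $V$ contains a nonzero vector, $\lambda_1\leq Y<k\lambda_1/C$. So $k>C$ and $Y\leq k\rho/C$. In the $d$-dimensional space $\R^m/M$ the open balls of radius $Ck\rho/(2q)$ around the points of $V$ are disjoint, and their centres have norm at most $Y$. Comparing volumes gives $k\leq1+2T/(C^2\rho)$. Hence $k\rho\leq T/C$, and so $k\leq q$. Let $j=\lfloor k/(6m)^m\rfloor$ and $s=m^2j\rho$. Then
\begin{equation}\label{eqpar}
Y\leq s,\qquad 2s\leq k\rho\leq T/C,\qquad 2mj\leq q,\qquad k\leq2(6m)^mj.
\end{equation}

\emph{Step 1: an auxiliary polynomial.} Let $r_1,\ldots,r_c$ be a reduced basis of $\Rel\cap M$, so $\|r_i\|\leq m\rho$. The set
$${\mathcal B}=\Big\{\sum_{i=1}^c(jr_i^-+n_ir_i)\ \Big|\ n_i\in\{0,\ldots,j\}\Big\}\subseteq\N^m$$
has $(j+1)^c$ elements, all of weight at most $s$. Let ${\mathcal A}\subseteq\N^m$ contain one vector of weight $\lambda$ for each $\lambda\in\Lambda$ with $\lambda\leq s$. We look for a polynomial
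$$G=\sum_{a\in{\mathcal A},\,b\in{\mathcal B},\,v\in V}\gamma_{a,b,v}X^{a+b+qv}.$$
If two of these exponents are congruent modulo $M$, then $q\dist(v-v',M)\leq\|a-a'\|\leq2s$. So $v=v'$, and then $w(a)=w(a')$ gives $a=a'$. Thus the exponents are distinct, and those in one coset of $M$ form a single translate of $\mathcal B$.

Write $G^{(\alpha)}$ for the Hasse derivatives of $G$. For $|\alpha|<2mj\leq q$ they treat $X^{qv}$ as a constant. So $G^{(\alpha)}$ agrees on $Z$ with the function
$$\sum\gamma_{a,b,v}\binom{a+b}{\alpha}x^{a+b-\alpha+v}\in R,$$
whose pole order is at most $3s$. By~(\ref{eqdoub}), requiring all these functions to be zero imposes at most $(2mj)^mh(3s)\leq(6mj)^mh(s)$ linear conditions. There are at least $(j+1)^ck^dh(s)>(6mj)^mh(s)$ unknowns. We obtain $G\neq0$ that vanishes to order at least $2mj$ at every point of $Z$, with $w(G)\leq2s+qY\leq2kT/C$.

\emph{Step 2: $G^*$ vanishes to order at most $mj$ at $\one$.} A relation $r\notin M$ satisfies $\dist(r,M)\geq T/2$. Otherwise, subtracting a suitable relation in $M$ would leave a relation outside $M$ of norm at most $T/2+c\rho/2\leq T$. So the lattice $\Rel/(\Rel\cap M)$ has first minimum at least $T/2$. Lift a reduced basis of it to $r_{c+1},\ldots,r_{m-1}$, and extend to a basis $r_1,\ldots,r_m$ of $\Z^m$. With $U_i=X^{r_i}$, the $U_i-1$ are local coordinates at $\one$.

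Two exponents of $G^*$ differ by a relation of norm at most $4kT/C$. Its coordinates with respect to $r_{c+1},\ldots,r_{m-1}$ are $O_m(k/C)$, hence at most $j/m$ in absolute value. So, up to a monomial factor, $G^*$ is a polynomial of degree at most $j$ in $U_{c+1},\ldots,U_{m-1}$. By Step~1 each of its coefficients is a Laurent monomial times a polynomial of degree at most $cj$ in $U_1,\ldots,U_c$.

The order of a nonzero polynomial at a point is at most its degree. Hence some Hasse derivative of order at most $cj$ in $U_1,\ldots,U_c$, evaluated at $U_1=\cdots=U_c=1$, leaves a nonzero polynomial of degree at most $j$. The order of $G^*$ at $\one$ is therefore at most $cj+j\leq mj$.

\emph{Step 3: removing the multiplicities.} Choose $|\alpha|\leq mj$ with $(G^*)^{(\alpha)}(\one)\neq0$. Then $G^{(\alpha)}(x)\neq0$ by~(\ref{eqlead}), and $G^{(\alpha)}$ vanishes to order at least $mj$ on $Z$. The next lemma gives a nonzero function that vanishes on $Z$ and has pole order at most $2kT/(Cj)$. By~(\ref{eqpar}) this is at most $T$.
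\end{proof}

The lemma is a form of the Waldschmidt--Skoda inequality that keeps track of non-vanishing on the curve. The use of Frobenius powers for such inequalities is known, see~\cite{HH,HS}.

\begin{Lemma}
Suppose that $G(x)\neq0$ and that $G$ vanishes to order at least $mj$ at every point of $Z$. Then some nonzero $f\in R$ of pole order at most $w(G)/j$ vanishes on $Z$.
\end{Lemma}

\begin{proof}
Let $Q>jw(G)$ be a power of $q$ and let $n=\lceil Q/j\rceil$. Write
$$G^n=\sum_{0\leq\alpha_i<Q}X^\alpha G_\alpha(X_1^Q,\ldots,X_m^Q)=\sum_{0\leq\alpha_i<Q}X^\alpha G_\alpha^Q.$$
At $z\in Z$ this polynomial has order at least $mQ$. So it lies in the ideal generated by the $(X_i-z_i)^Q=X_i^Q-z_i$. Reduction modulo this ideal gives $G_\alpha(z)=0$ for all $\alpha$. As $G(x)\neq0$, some $f=G_\alpha(x)$ is nonzero. Finally, the integer $jw(G_\alpha)$ is at most $jnw(G)/Q<w(G)+1$.
\end{proof}

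We draw two corollaries. The first describes when~(\ref{eqGM}) can have the right order.

\begin{Corollary}\label{corinv}
Suppose that $N_q(\Lambda)-1\geq\varepsilon D$ with $\varepsilon>0$. Put $\vartheta=\varepsilon(2K)^{-C'}$, where $C'$ is a suitable constant depending only on $m$. Let $M$ be the span of the relations of length at most $\vartheta q$, and assume $c=\dim M\geq1$. Then there are $c$ linearly independent $v\in\Z^m$ with
$$|v|\ll\varepsilon^{-m}\qquad\mbox{and}\qquad\dist(v,M)\ll\varepsilon^{-m}\lambda_1\delta_c/q.$$
\end{Corollary}

\begin{proof}
Put $T=\vartheta q\lambda_1$, $\rho=\lambda_m\delta_c$, $d=m-c$, $n=\lceil CmK/\vartheta\rceil$ and $k=n^{d+1}$. Then $k\ll\varepsilon^{-m}$. Consider the integer vectors with entries in $(-n^d,n^d)$ and $\dist(v,M)<Ck\rho/q$. Suppose that they span a space of dimension less than $c$. Some coordinate subspace of dimension $d+1$ meets that space only in $0$. Its integer points with entries in $[0,n^d)$ form a set $V$ as in Theorem~\ref{thall}. Hence $N_q(\Lambda)-1\ll\vartheta D$, which is a contradiction when $C'$ is large.
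\end{proof}

The factor $\delta_c/q$ is of optimal order. In Example~\ref{exnec}(c) we have $\delta_1/q\asymp1/\ell$. For large $\ell$, every nonzero integer vector of length less than $\ell/2$ has $\dist(v,M)=|w(v)|\geq B-A\geq\lambda_1/\ell$.

\begin{Corollary}\label{cortyp}
Let $\varepsilon>0$. For every $q$ and $L\geq1$, all but at most $\varepsilon L^m$ of the tuples $L\leq\lambda_1<\cdots<\lambda_m\leq2L$ with greatest common divisor $1$ satisfy
$$N_q(\Lambda)=O_{m,\varepsilon}\big(q+(qL^2)^{m/(2m-1)}\big).$$
\end{Corollary}

\begin{proof}
Let $v\in\Z^m$ be primitive, with $y=\max|v_i|\leq L$. Prescribing $w(v)$ determines one $\lambda_i$ from the others and imposes a congruence modulo $y$ on those. This leaves $O_m(L^{m-1}/y)$ tuples. Fix a small $\gamma>0$ and sum over $v$. For any given $0<H\leq(\gamma L)^{1/(m-1)}$, all but $O_m(\gamma L^m)$ tuples satisfy
\begin{equation}\label{eqdio}
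|w(v)|\geq\gamma LH^{1-m}\quad\mbox{for all } 0\neq v\in\Z^m\cap[-H,H]^m.
\end{equation}
The largest admissible $H$ gives $\delta_1\geq(\gamma L)^{1/(m-1)}$. Minkowski's second theorem gives $\prod\delta_i=O_m(L)$. So for $M=\ker w$ we can take $\rho=O_{m,\gamma}(L^{m/(m-1)})$.

Let $H_0=\min\{L^{1/(m-1)},(qL^{-1/(m-1)})^{1/(2m-1)}\}$. The claimed bound has order $qLH_0^{1-m}$. Put $H=\lfloor\gamma'H_0\rfloor$, with $\gamma'$ small in terms of $m$ and $\gamma$. If $H<2$, Lewittes' bound suffices. Otherwise use~(\ref{eqdio}) for this $H$, and take $V=\{0,\ldots,H-1\}^m$ and $k=H^m$. Then $\dist(v-v',M)=|w(v-v')|\geq\gamma LH^{1-m}\geq Ck\rho/q$. So Theorem~\ref{thall} applies with $T=2CmqLH^{1-m}$.
\end{proof}

For these tuples $D$ has order $\min\{qL,q^m\}$ by Lemma~\ref{lemsize}. The genus $g$ has order at least $L^{m/(m-1)}$, since $g+1=h(2g)\leq(2g/L+1)^m$. For $L=q^\sigma$ with $(m-1)/(2m)<\sigma<m-1$, Corollary~\ref{cortyp} therefore saves a power of $q$ over both~(\ref{eqGM}) and the Hasse--Weil bound. For $m=2$ the exponents are those found by Garcia and Voloch~\cite{GV} for Fermat curves over prime fields.

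\section{Examples}\label{secex}

We first show that Theorem~\ref{thall} can give the true order of $N_q(\Lambda)$. We then apply it to function fields of arbitrarily large genus. In this section $C$ is the constant of Theorem~\ref{thall}.

\begin{Example}\label{exsharp}
Let $q=\ell^e$, $A$ and $B$ be as in Example~\ref{exnec}(c). Let $n_1<n_2$ be primes not dividing $q(q-1)$ such that $k=n_1n_2$ satisfies $8Ck^2\leq\ell$. The curve
$$\sum_{0\leq i<e}y^{n_1\ell^i}=x^{n_2B}+1$$
has semigroup $\Lambda=\langle n_1A,n_2B\rangle$. For $x\in\Fq$ the right side lies in $\F_\ell$, and $y\mapsto y^{n_1}$ permutes $\Fq$. So there are $qA+1$ rational places.

Take $M=\ker w$, $\rho=2kAB$ and $V=\{0,\ldots,n_2-1\}\times\{0,\ldots,n_1-1\}$. A nonzero difference $v$ of two elements of $V$ has $n_1v_1+n_2v_2\neq0$. Hence $|w(v)|\geq A-k(B-A)\geq A/2\geq Ck\rho/q$. Theorem~\ref{thall} with $T=2CqB$ gives
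$$qA+1\leq N_q(\Lambda)\leq4CqA+1.$$
On the other hand $D\geq q\lambda_1-g\geq n_1qA/2$, and the Hasse--Weil bound has order at least $kqA$. For fixed $e$ one can take $n_1$ of order $q^{1/(4e)}$.
\end{Example}

\begin{Example}\label{exgenus}
Let $q$ be any large prime power. Choose a prime $n\nmid q$ in $[\sqrt q,4\sqrt q]$, and put $t=\lfloor\gamma q^{1/8}\rfloor$ for a small absolute constant $\gamma$. Let $e_i=n+\lfloor n/t^i\rfloor$ for $i=1,2$, and let $f_i$ be an irreducible polynomial of degree $e_i$ over $\Fq$. For primes $a\equiv b\equiv1\pmod n$ with $q^{2n}<a<b<2a$ consider
$$y^a=x^b+1,\qquad z^n=f_1(x)f_2(y).$$
If $f_1(\alpha)=f_2(\beta)=0$, then $\alpha^b$ and $\beta^a$ have the distinct degrees $e_1,e_2>1$ over $\Fq$. So $f_1(x)f_2(y)$ has only simple zeros on $y^a=x^b+1$, and the curve is nonsingular. As $n\nmid e_1+e_2$, the place at infinity is totally ramified, with semigroup
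$$\Lambda=\langle na,\,nb,\,e_1a+e_2b\rangle,\qquad K\leq6.$$
The vector $r=(e_1,e_2,-n)$ is a primitive relation. Its cross product with any independent relation is a nonzero integer multiple of $(\lambda_1,\lambda_2,\lambda_3)$. So $\delta_2\geq a/5$, and $D\asymp q^{5/2}$ by Lemma~\ref{lemsize}.

Take $M=\R r$, $\rho=12n\lambda_1$, $V=\{0,\ldots,t^2-1\}^3$ and $k=t^3$. The two forms $v_i+v_3e_i/n$ vanish on $M$. On a nonzero difference $v$ of elements of $V$, one of them has absolute value at least $1/t-t^2/n\geq1/(2t)$. This is clear if $v_3=0$. Otherwise use $i=1$ if $t\nmid v_3$ and $i=2$ if $t\mid v_3$. Hence $\dist(v,M)\geq\lambda_1/(4t)\geq Ck\rho/q$. Theorem~\ref{thall} with $T=18Cq\lambda_1/t$ yields
$$0<N_q(\Lambda)=O(q^{5/2-1/8}).$$
The genus tends to infinity with $a$. So do the Hasse--Weil bound and the St\"ohr--Voloch bound for every linear system of dimension at least two.
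\end{Example}

\section{Bounds for small $q$}\label{secsmall}

The constants in Section~\ref{secbounds} are too large for the fields tabulated in~\cite{GM}. We now give two bounds without constants. The first turns Bombieri's exchange of Frobenius powers~\cite{Bom} into a condition on subsets of $\Delta$. For $\ell\mid q$ and $t\in\Lambda$ put
$$\varphi_\ell(t)=\min\{(q/\ell)\lambda+\mu\mid\lambda,\mu\in\Lambda,\ \lambda+\ell\mu=t\}.$$

\begin{Theorem}\label{thperm}
Let $q=\ell\ell'$. Then $N_q(\Lambda)-1$ is at most the largest size of a set $\Delta'\subseteq\Delta$ that has a permutation $\pi$ with
$$\pi(t)\leq\varphi_\ell(t)\quad\mbox{and}\quad t\leq\varphi_{\ell'}(\pi(t))\qquad\mbox{for all } t\in\Delta'.$$
\end{Theorem}

\begin{proof}
Let $E_t$ be the image of ${\mathcal L}(t\PP)$ in the algebra $\Fq^Z$, and let $\Delta'=\{t\mid E_t\neq E_{t-1}\}$. Then $\#\Delta'=N-1$. Since the multiples of $x_i^q-x_i$ vanish on $Z$, we have $\Delta'\subseteq\Delta$. The map $y\mapsto y^{\ell'}$ is a semilinear bijection of $\Fq^Z$. So the spaces $E_t'=\{y\mid y^{\ell'}\in E_t\}$ form a second complete flag with jumps at $\Delta'$. Choose a basis $(b_t)_{t\in\Delta'}$ adapted to both flags. Here $b_t$ enters the first flag at $t$, and we define $\pi(t)$ as the index at which it enters the second.

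Let $f_1,f_2\in R$ have pole orders $\lambda,\mu$, and let $y$ be the image of $f_1f_2^\ell$. Then $y^{\ell'}$ is the image of $f_1^{\ell'}f_2$, so $y\in E_{\lambda+\ell\mu}\cap E'_{\ell'\lambda+\mu}$. If $t=\lambda+\ell\mu$ lies in $\Delta'$, then $y\notin E_{t-1}$. So $b_t$ occurs in $y$, and $\pi(t)\leq\ell'\lambda+\mu$. Likewise, if $\pi(t)=\ell'\lambda+\mu$, then $b_t$ occurs in $y$, and $t\leq\lambda+\ell\mu$.
\end{proof}

\begin{Example}
Let $q=4$, $\ell=2$ and $\Lambda=\langle13,15,17,18,20\rangle$, which has genus $23$. The set $\Delta$ consists of the $29$ elements of $\Lambda$ below $52$ together with $53,\ldots,59$, $61,\ldots,64$, $66$, $71$, $74$, $76$, $79$. So~(\ref{eqGM}) gives $46$. The twenty elements
$$26,30,34,36,40,43,47,49,51,53,55,56,57,58,62,64,66,71,74,76$$
satisfy $\varphi_2(t)<t$ and $\varphi_2(t)\leq58$. If such a $t$ lies in $\Delta'$, then $s=\pi(t)$ satisfies $s\leq58$ and $\varphi_2(s)>s$. Of the $35$ elements of $\Delta$ up to $58$, this rules out fourteen from the list, and also $0,39,45,54$. Only $17$ remain, so $\#\Delta'\leq42$ and $N_4(\Lambda)\leq43$. Function fields of genus $23$ over $\F_4$ with at least $45$ rational places exist (see~\cite[Table~1]{GM}). Unlike~(\ref{eqGM}), Theorem~\ref{thperm} shows that none of them has a rational place with semigroup $\Lambda$.
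\end{Example}

Theorem~\ref{thperm} reduces to~(\ref{eqGM}) when $q$ is a prime. Our last bound is effective for all $q$. It concerns semigroups generated by intervals, for which $D$ was studied in~\cite{MMQT}. Over $\mathbb C$, Pflueger~\cite{Pfl} showed that the corresponding curves are Castelnuovo curves and so lie on surfaces of minimal degree. We construct such a surface directly over $\Fq$ and count its points.

\begin{Proposition}\label{proint}
Let $\Lambda=\langle a,a+1,\ldots,a+k\rangle$ with $k\geq2$ and $a>2k$. Then
$$N_q(\Lambda)\leq q^2+q+1.$$
Equality holds if the characteristic divides $k$ and $a/k$ is a power of $q$.
\end{Proposition}

\begin{proof}
Number the variables $X_0,\ldots,X_k$. Call the monomials $X_0^\alpha X_i^\epsilon X_k^\beta$ with $0<i<k$ and $\epsilon\in\{0,1\}$ standard. Those of degree $j$ take each weight $ja,\ldots,ja+jk$ once. As $a>2k$, those of degree at most three have distinct weights, and so are linearly independent at $x$.

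For $0<i\leq j<k$, (\ref{eqlift}) gives a quadric $F_{ij}=X_iX_j-X_{i-1}X_{j+1}+\cdots$ vanishing at $x$. Order monomials $X^u$ by degree, then by weight, then by $\sum i(k-i)u_i$, and then lexicographically. The leading monomials are the $X_iX_j$. If two of them have a common factor, the $S$-polynomial reduces to a combination of standard monomials of degree at most three. This vanishes at $x$, and so is zero. Thus the $F_{ij}$ form a Gr\"obner basis.

Let ${\mathcal S}\subseteq{\mathbb P}^{k+1}$ be the projective closure of their zero scheme, and let $\mathcal C$ be its section at infinity. Taking leading forms by degree gives the ideal of $\mathcal C$. Taking leading forms of that ideal by weight gives the ideal of the rational normal curve. An ideal is prime if its ideal of leading forms is prime. So $\mathcal C$ and $\mathcal S$ are geometrically integral, nondegenerate and of degree $k$. Hence $\mathcal C$ is a rational normal curve and has $q+1$ rational points. By the classification of surfaces of minimal degree~\cite{EH}, $\mathcal S$ is geometrically a smooth scroll, a Veronese surface or a cone over a rational normal curve. A cone has $q^2+q+1$ rational points. The others are smooth rational surfaces with second Betti number at most two, and have at most $(q+1)^2$. Since $Z\subseteq{\mathcal S}\setminus{\mathcal C}$, the bound follows.

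For equality put $n=a/k$. Start from $y^n-y=x^{n+1}-x^2$, which has semigroup $\langle n,n+1\rangle$ and passes through all of $\Fq^2$. Adjoin a root $u$ of $xu^k+u=y$. The place at infinity is totally ramified, and $u$ has a simple pole there. The functions $1,xu,\ldots,xu^{k-1}$ have no other poles, because $xu^{k-1}=y/u-1$. Their discriminant is $\pm x^{k-2}$. The zeros of $x$ are simple, and above each lies a pole of $u$ with ramification index $k-1$. So these functions form an integral basis. Their pole orders $0,a+1,\ldots,a+k-1$ are distinct modulo $k$, and therefore the semigroup is $\Lambda$. Each $(x,u)\in\Fq^2$ gives a rational place, and so do $q$ finite poles of $u$ and the place at infinity.
\end{proof}

For $a>qk$ we have $D\geq h(qa-1)=k\binom q2+q$. So for each fixed $q$ the bound~(\ref{eqGM}) can exceed a nonzero $N_q(\Lambda)$ by an arbitrarily large factor. For $\langle16,17,18,19\rangle$ and $q=2,3,4,8,9$, Proposition~\ref{proint} replaces the values $9,19,32,108,124$ of~\cite[Table~1]{GM} by $7,13,21,73,91$.

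\section{Concluding remarks}\label{seccon}

We have not determined the order of $N_q(\Lambda)$ in general. Example~\ref{exnec} shows that the form of Theorem~\ref{thprime} is necessary, but we do not expect our $\eta$ to be close to the best exponent. For a prime power $q=p^e$, the natural counterpart of Theorem~\ref{thprime} would save a power of $p$ unless $\log_pD$ is close to an integer. The norm-trace curves are consistent with this. We have not proved it, and Corollary~\ref{corinv} is what our method gives in its place.

\begin{thebibliography}{99}
\bibitem{BR} P.\ Beelen and D.\ Ruano, ``Bounding the number of points on a curve using a generalization of Weierstrass semigroups,'' {\em Des.\ Codes Cryptogr.}, {\bf 66} (2013), pp.\ 221--230.
\bibitem{Bom} E.\ Bombieri, ``Counting points on curves over finite fields (d'apr\`es S.\ A.\ Stepanov),'' S\'em.\ Bourbaki, Exp.\ 430, Lecture Notes in Math., {\bf 383}, Springer, 1974, pp.\ 234--241.
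\bibitem{BV} M.\ Bras-Amor\'os and A.\ Vico-Oton, ``On the Geil--Matsumoto bound and the length of AG codes,'' {\em Des.\ Codes Cryptogr.}, {\bf 70} (2014), pp.\ 117--125.
\bibitem{Cas} J.\ W.\ S.\ Cassels, {\em An Introduction to the Geometry of Numbers}, Springer, 1959.
\bibitem{EH} D.\ Eisenbud and J.\ Harris, ``On varieties of minimal degree (a centennial account),'' {\em Proc.\ Sympos.\ Pure Math.}, {\bf 46} (1987), pp.\ 3--13.
\bibitem{Ful} W.\ Fulton, {\em Intersection Theory}, 2nd ed., Springer, 1998.
\bibitem{GV} A.\ Garcia and J.\ F.\ Voloch, ``Fermat curves over finite fields,'' {\em J.\ Number Theory}, {\bf 30} (1988), pp.\ 345--356.
\bibitem{Gei} O.\ Geil, ``On codes from norm-trace curves,'' {\em Finite Fields Appl.}, {\bf 9} (2003), pp.\ 351--371.
\bibitem{GM} O.\ Geil and R.\ Matsumoto, ``Bounding the number of rational places using Weierstrass semigroups,'' arXiv:0710.4662. Journal version: {\em J.\ Pure Appl.\ Algebra}, {\bf 213} (2009), pp.\ 1152--1156. Table numbers refer to the 2007 preprint.
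\bibitem{HS} T.\ H.\ H\`a and A.\ Sivakumar, ``Polynomial interpolation and the Waldschmidt constant of points in projective space,'' arXiv:2608.16040.
\bibitem{HH} M.\ Hochster and C.\ Huneke, ``Comparison of symbolic and ordinary powers of ideals,'' {\em Invent.\ Math.}, {\bf 147} (2002), pp.\ 349--369.
\bibitem{Lew} J.\ Lewittes, ``Places of degree one in function fields over finite fields,'' {\em J.\ Pure Appl.\ Algebra}, {\bf 69} (1990), pp.\ 177--183.
\bibitem{MMQT} A.\ Marques, E.\ Mendoza, L.\ Quoos and G.\ Tizziotti, ``A closed formula for the Geil--Matsumoto bound on numerical semigroups via Ap\'ery sets,'' arXiv:2508.17022.
\bibitem{Pfl} N.\ Pflueger, ``Weierstrass semigroups on Castelnuovo curves,'' arXiv:1608.08178.
\bibitem{SV} K.\ O.\ St\"ohr and J.\ F.\ Voloch, ``Weierstrass points and curves over finite fields,'' {\em Proc.\ London Math.\ Soc.} (3), {\bf 52} (1986), pp.\ 1--19.
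\end{thebibliography}
\end{document}
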